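# Vortex Pair Activation and Phase Coherence in the Trapped Two-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature phase diagram of the harmonically trapped two-dimensional Bose gas, described by the interacting classical field on a grid, in the limit of a large cloud. We prove an activation law for vortices that is uniform in the size of the cloud. It yields a sharp onset temperature, the radius of the vortex-free core and the exponent of the vortex number. We also find the size of the largest vortex-antivortex pair and the exact limiting condensate fraction. Pair activation does not destroy the condensate: when the healing length is large compared with the grid spacing, the gas is almost completely condensed as pairs reach the trap centre. The condensate is lost precisely when the size of the largest pair diverges.

## 1. Introduction

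Tight optical confinement of ultra-cold atoms has made the two-dimensional (2D) Bose gas a laboratory system. The uniform 2D gas has no Bose-Einstein condensate at positive temperature [1]. Its superfluid is instead the Berezinskii-Kosterlitz-Thouless (BKT) phase [2], with algebraic correlations and bound vortex pairs. Both the BKT crossover and thermal pairs have been observed in trapped gases [3].

A trapped gas can have a true condensate, which phase fluctuations turn into a quasi-condensate as the temperature rises [4]. Hutchinson and Blakie [5], building on Refs. [6,7], proposed that this change is marked by the thermal activation of vortex-antivortex pairs. They estimated the activation temperature from the energy and entropy of one pair, and supported the estimate with classical field simulations. Schumayer and Hutchinson [8] treated off-centre pairs. Giorgetti, Carusotto and Castin [9] found an activation law numerically in the uniform gas. They related its energy to the cheapest field with a node, which depends logarithmically on the cutoff. Boettcher and Holzmann [10] computed the density matrix in a trap in the spin-wave approximation, which omits vortices.

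Rigorous work has mostly concerned uniform models with a frozen modulus. It includes the existence of the BKT phase [11], Gaussian fluctuations at temperatures low enough to exclude vortices [12], bounds on vortex fluctuations in the Villain model [13], and recent scaling limits at fixed low temperature [14]. Hairer and Seong [15] allow the modulus to fluctuate, with vortices imposed by the boundary condition. To our knowledge the activation threshold in a trap, and its relation to coherence, have not been established.

Here we settle both questions for the classical field, without a single-pair, Bogoliubov or spin-wave approximation. Theorems 1 and 2 give the onset, number and size of the pairs. Theorem 3 gives the density matrix on both sides of the onset.

## 2. Energy of the Vortex-Antivortex Pair

Consider bosons of mass $m$, coupling $g$ and chemical potential $\mu$ in the potential $m\omega_\perp^2r^2/2$. The classical field has the Boltzmann weight of the Gross-Pitaevskii energy, and we cut it off with a square grid of spacing $a$. Let $n_0=\mu/g$, $\xi=\hbar/\sqrt{2m\mu}$ and $R_{TF}=\sqrt{2\mu/m\omega_\perp^2}$. The three parameters are

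$$R=\frac{R_{TF}}a,\qquad \kappa=\frac{a^2}{\xi^2},\qquad \beta=\frac{\hbar^2n_0}{2mk_BT}=\frac{D}{4\pi},$$

where $D$ is the central phase-space density. Put $\rho(z)=1-|z|^2$, $\rho_x=\rho(x/R)$ and $\sigma_x=\sqrt{\max(\rho_x,0)}$. In units of $\sqrt{n_0}$, the field on $\{x\in\mathbb Z^2:|x|_\infty\le2R\}$ has law $\mathbb P\propto e^{-\beta H}\prod_xd^2\psi_x$, where

$$H=\sum_{\text{edges }e}|\nabla_e\psi|^2+\sum_xU_x(|\psi_x|),\qquad U_x(r)=\frac\kappa2\left[(r^2-\rho_x)^2-(\sigma_x^2-\rho_x)^2\right]\ge0 .$$

Write $\psi_x=r_xe^{i\theta_x}$. The charge of a plaquette is the sum of its four phase differences, taken in $(-\pi,\pi)$, divided by $2\pi$. It is almost surely defined and equals $0$ or $\pm1$. A *vortex* is a plaquette of nonzero charge. It always has an edge with phase difference at least $\pi/2$ in size.

We fix $\kappa>0$ and let $\beta,R\to\infty$. A *bulk region* is a nonempty open set $A$ whose closure lies in the open unit disc, and $\rho_A=\inf_A\rho$. The square of sup-radius $j$ about $x$ is $B_j(x)$. Positive constants $c,C$ may depend on $\kappa$ and on a lower bound for $\rho$ in the region considered.

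For constant $\rho\in(0,1]$ define

$$\mathcal E_\rho(\psi)=\sum_e|\nabla_e\psi|^2+\frac\kappa2\sum_x(|\psi_x|^2-\rho)^2$$

on $\mathbb Z^2$, and let $\mathcal E_\rho^B$ be its restriction to the sites and edges inside $B$. Call a field *localized* if it equals $\sqrt\rho$ outside a finite set. Let $\mathcal V$ be the open set of fields with a vortex on a given plaquette at the origin. The activation energy is

$$\Delta(\rho)=\inf\{\mathcal E_\rho(\psi):\psi\in\mathcal V\text{ localized}\}.$$

By continuity, $\mathcal V$ may be replaced by its closure $\overline{\mathcal V}$.

**Proposition 1.** *The function $\Delta$ is continuous and strictly increasing, with $\Delta(0+)=0$. It has the form $\Delta(\rho)=\rho\,\delta(\kappa\rho)$, where*

$$G(2k)\le\frac1{\delta(k)}\le G(k/2)+\frac12,\qquad G(k)=\int_{[-\pi,\pi]^2}\frac{d^2p/(2\pi)^2}{k+4-2\cos p_1-2\cos p_2}.$$

*In particular $1/\delta(k)=(4\pi)^{-1}\ln(1/k)+O(1)$ as $k\to0$.*

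*Proof.* Rescaling by $\sqrt\rho$ shows that $\delta(k)$ is the infimum of $\sum|\nabla u|^2+\frac k2\sum(|u|^2-1)^2$. It is therefore concave and nondecreasing in $k$.

Let $w$ be the Green function of $2k-\nabla^2$, normalized by $w_0=1$, and take $u=1-w$. Since $0<w\le1$, the energy is at most $\sum|\nabla w|^2+2k\sum w^2=1/G(2k)$. Setting $u_0=-\varepsilon$ and rotating the two adjacent corners by $\pm\varepsilon$ creates a vortex, so $u\in\overline{\mathcal V}$. Truncating $w$ far away costs arbitrarily little.

Conversely, take a vortex edge with phase difference at least $\pi/2$, and let $t$ be the smaller modulus at its ends. With $v=1-|u|$, the energy is at least

$$\sum|\nabla v|^2+\frac k2\sum v^2+2t^2\ \ge\ \frac{(1-t)^2}{G(k/2)}+2t^2\ \ge\ \frac1{G(k/2)+1/2}.$$

The remaining statements follow. ∎

The next lemma closes off a field that is known only on a large square.

**Lemma 1.** *Given $M,\eta,b>0$ and $j_0\ge2$, there is $L$ with the following property. If $b\le\rho\le1$ and $\mathcal E^{B_L}_\rho(\psi)\le M$, then some localized $\psi'$ agrees with $\psi$ on $B_{j_0}$ up to a constant phase and has $\mathcal E_\rho(\psi')\le\mathcal E_\rho^{B_L}(\psi)+\eta$.*

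*Proof.* Let $\varepsilon_j$ be the energy of the sites and edges of the cycle $|x|_\infty=j$. For some $j\in[j_0,L]$ we have $j\varepsilon_j\le\eta':=M/\sum_{n=j_0}^Ln^{-1}$, and $\eta'\to0$ as $L\to\infty$.

On this cycle $\sum(r_x-\sqrt\rho)^2\le C\varepsilon_j$ and $\sum|\nabla\psi|\le\sqrt{8\eta'}$. After a global rotation the phase thus has a single-valued branch with $|\theta|\le C\sqrt{\eta'}$ and $\sum(\nabla\theta)^2\le C\varepsilon_j$. Interpolate $\theta$ linearly along the cycle, keep the field on $B_j$, and outside put

$$\psi'_y=\sqrt\rho\,\exp\left[i\,(2-|y|_\infty/j)_+\,\theta(jy/|y|_\infty)\right].$$

Each of the next $j$ layers costs at most $C(\varepsilon_j+\eta'/j)$, and the mismatch of moduli costs $C\varepsilon_j$. The total is at most $C\eta'$. ∎

To describe wide pairs, take points $x,y$ of the complex plane at distance $d$ and define the *dipole phase*

$$\Theta(w)=\chi(w)\arg\frac{w-x}{w-y}.$$

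Here $\chi$ is a smooth cutoff, varying on the scale $d$ and equal to one near the segment $[x,y]$. Modulo $2\pi$, $\Theta$ is smooth away from $x$ and $y$. Near either point its gradient is that of a polar angle, up to $O(1/d)$. On a unit grid with $x$ and $y$ at cell centres, the sum of its squared increments therefore receives $2\pi\ln d+O(1)$ from each point.

**Lemma 2.** *(i) If $\psi$ is localized and $\mathcal E_\rho(\psi)\le M$ with $M\ge2$, its vortices lie in disjoint discs, each of total charge zero and of diameter at most $CM^3e^{M/4\pi\rho}$.*

*(ii) For every integer $d\ge C$ there is a localized field with exactly two vortices, of opposite charge and at distance $d$, with $\mathcal E_\rho\le4\pi\rho\ln d+C$.*

*Proof.* For (ii) take $\sqrt\rho\,e^{i\Theta}$.

For (i), cut each plaquette into two triangles and interpolate $\psi/\sqrt\rho$ linearly. The resulting $u$ satisfies $\rho\int|\nabla u|^2\le M$. A plaquette on which $|u|$ falls below $1-1/M$ has a site or edge of energy at least $c/M^2$. All such plaquettes, which include the vortices, can thus be covered by disjoint closed discs of total radius $r_0\le CM^3$.

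We use the ball construction of Jerrard and Sandier [16]. For any $r_1>r_0$ it gives disjoint discs of total radius $r_1$, covering the initial ones, whose degrees $d_n$ satisfy

$$\int_{\text{outside initial discs}}\big|\nabla(u/|u|)\big|^2\ge2\pi\ln(r_1/r_0)\sum_n|d_n|.$$

Each degree is the enclosed charge, and the degrees sum to zero. If one is nonzero, then $M\ge4\pi\rho(1-1/M)^2\ln(r_1/r_0)$. This is impossible when $\ln(r_1/r_0)=M/4\pi\rho+C$ with $C$ large enough. ∎

## 3. Thermal Activation in the Classical Field

**Theorem 1.** *Let $\beta,R\to\infty$ at any relative rate. Uniformly over plaquettes at $x\in RA$, for a bulk region $A$,*

$$\mathbb P(\text{vortex at }x)=\exp\{-\beta[\Delta(\rho_x)+o(1)]\}.$$

Activation competes with the number of available positions when the scaled temperature $2\ln R/\beta$ has a finite limit $\tau$. Let $d_A$ be the least $d\ge1$ such that all vortices in $RA$ can be placed in disjoint neutral pairs of separation at most $d$. Partners may lie outside $RA$, and $d_A=\infty$ if no such pairing exists. "With high probability" means with probability tending to one.

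**Theorem 2.** *Let $\beta,R\to\infty$ with $2\ln R/\beta\to\tau<\infty$, and let $A$ be a bulk region.*

*(a) If $\tau<\Delta(\rho_A)$, then with high probability $RA$ contains no vortex.*

*(b) If $\tau>\Delta(\rho_A)$, the number of vortices in $RA$ is $R^{\,2(1-\Delta(\rho_A)/\tau)+o(1)}$, where $o(1)\to0$ in probability.*

*(c) There is $C$, independent of $\tau$, such that with high probability*

$$\frac{\tau}{4\pi\rho_A}-C\ \le\ \ln d_A\ \le\ \frac{\tau}{4\pi\rho_A}+C\ln(2+\tau).$$

*If instead $\ln R/\beta\to\infty$, then $d_A\to\infty$ in probability.*

Thus for $0<\tau<\delta(\kappa)$ the cloud has a vortex-free core of radius $z_vR_{TF}$, where $\Delta(1-z_v^2)=\tau$. The core closes at

$$k_BT_v=\frac{\hbar^2n_0\,\delta(\kappa)}{4m\ln R}\ \simeq\ \frac{\pi\hbar^2n_0}{2m\ln(\xi/a)\,\ln(R_{TF}/a)},\tag{1}$$

the second form holding for $\xi\gg a$. Assigning the pair an energy of order $\hbar^2n_0/m$ overestimates $T_v$ by a factor of order $\ln(\xi/a)$. With the usual cutoff $\hbar^2/ma^2\sim k_BT$, our limit corresponds to fixed $k_BT/\mu$ and weak coupling $mg/\hbar^2\propto1/\ln R$.

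The difficulty in the proofs is that the phase is massless, so a small square is not obviously independent of the rest of the cloud. We show that cutting it out changes probabilities by at most $e^{o(\beta)}$.

Given the moduli, the phases form an XY model with couplings $K_e=2\beta r_xr_y$ on the edges $e=xy$. If only the edges in a set $\mathcal F$ are kept, the moduli have density proportional to $e^{-\beta H(r)}W_{\mathcal F}(r)\prod_xr_x$, where

$$W_{\mathcal F}(r)=\int\prod_{e\in\mathcal F}e^{-K_e(1-\cos\nabla_e\theta)}\prod_x\frac{d\theta_x}{2\pi}.$$

Adding an edge multiplies $W$ by $e^{-K_e}\sum_nI_n(K_e)\langle e^{in\nabla_e\theta}\rangle$, with $I_n$ the modified Bessel functions. Every such expectation is nonnegative, because all edge weights have positive Fourier coefficients. Keeping only $n=0$ gives, for $\mathcal F'\subset\mathcal F$,

$$\prod_{e\in\mathcal F\setminus\mathcal F'}c\,(1+K_e)^{-1/2}\ \le\ \frac{W_{\mathcal F}}{W_{\mathcal F'}}\ \le\ 1.\tag{2}$$

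**Lemma 3.** *Let $\beta,R\ge2$ and $\alpha=\ln\beta/\beta+1/R$. With any set of edges deleted, $\mathbb E\,r_x^4\le C$ for all $x$, and $\mathbb E(r_x-\sigma_x)^2\le C_b\,\alpha$ whenever $|\rho_x|\ge b>0$.*

*Proof.* Let $B_j=B_j(x)$ contain $n$ sites of the grid, and let $h_j(r)$ collect the terms of $H(r)$ that involve them. Condition on the moduli outside $B_j$. Let $h_j(\sigma)$ be the value obtained by putting $r=\sigma$ inside. By (2), the conditional density is proportional to $e^{-\beta h_j}\widetilde W\prod r$, where $\widetilde W\le1$ is the ratio of the weights $W$ with and without the edges touching $B_j$.

The integral of $e^{-\beta h_j/2}\widetilde W\prod r$ is at most $C^n$. To bound the normalization from below, restrict each inner modulus to $\sigma+[1/\beta,2/\beta]$. There $\beta h_j\le2\beta h_j(\sigma)+Cn$, and (2) gives $\widetilde W\ge(C\beta)^{-2n}e^{-h_j(\sigma)}$. Hence the conditional mean of $e^{\beta h_j/2}$ is at most $(C\beta)^{4n}e^{3\beta h_j(\sigma)}$.

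Apply Jensen's inequality and $(\nabla\sigma)^2\le C/R$. For $e_j=\mathbb E\,h_j$ we obtain

$$e_j\le12\sum_{y\in B_{j+1}\setminus B_j}\mathbb E(r_y-\sigma_y)^2+C(j+1)^2\alpha,\qquad \sum_{y\in B_{j+1}\setminus B_j}\mathbb E\,U_y\le e_{j+1}-e_j .$$

Since $U_y\ge\frac\kappa2(r_y-\sigma_y)^4$, we have $(r_y-\sigma_y)^2\le1+2U_y/\kappa$. So $e_j\le c_0e_{j+1}+C(j+1)^2$ with $c_0<1$. The sequence $e_j$ is eventually constant, and iteration gives $e_j\le C(j+1)^2$. This proves the first claim.

If $|\rho_x|\ge b$, then $(r_y-\sigma_y)^2\le4U_y/\kappa b$ within distance $cbR$ of $x$. In that range $e_j\le c_be_{j+1}+C_b(j+1)^2\alpha$ with $c_b<1$. Iteration gives $e_0\le C_b\alpha+CR^2c_b^{\,cbR}\le C_b'\alpha$, which proves the second. ∎

**Lemma 4.** *Fix $L$ and $|z|<1$. Put $\rho=\rho(z)$ and $B=B_L(x)$, and let $\beta,R\to\infty$.*

*(i) If $x/R\to z$ and $\mathcal C\subset\mathbb C^B$ is closed, then $\limsup\beta^{-1}\ln\mathbb P(\psi|_B\in\mathcal C)\le-\inf_{\mathcal C}\mathcal E^B_\rho$.*

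*(ii) Let $u=\sqrt\rho$ outside $B$, let $\mathcal O\ni u|_B$ be open and invariant under constant phase rotations, and let $\varepsilon>0$. Uniformly for $x/R$ in some neighbourhood of $z$, with high probability*

$$\mathbb P(\psi|_B\in\mathcal O\mid\psi\text{ outside }B)\ge e^{-\beta(\mathcal E_\rho(u)+\varepsilon)}.$$

*Proof.* (i) Delete the set $\partial$ of edges leaving $B$, and call the resulting measure $\mathbb P'$. Then $\mathbb P(\mathcal C)\le\mathbb P'(\mathcal C)/Q$, where $Q=\mathbb E'\exp(-\beta\sum_\partial|\nabla\psi|^2)$.

By Lemma 3, with $\mathbb P'$-probability at least $1/2$ all moduli at the ends of these edges are within $\eta$ of $\sqrt\rho$. Integrating the phases with (2) gives

$$Q\ge\tfrac12\left(c\beta^{-1/2}e^{-4\beta\eta^2}\right)^{|\partial|}.$$

As $\eta$ is arbitrary, $Q=e^{-o(\beta)}$. Under $\mathbb P'$ the field on $B$ is an isolated system of fixed dimension. Its energy is uniformly coercive and converges locally uniformly to $\mathcal E_\rho^B$, whose minimum is zero. Laplace's method now gives (i).

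(ii) The zeros of $\mathcal E^{B_{L+1}}_\rho$ are the constants of modulus $\sqrt\rho$. Fix $\eta>0$. By (i), if the neighbourhood is small enough, the field on $B_{L+1}\setminus B$ is with high probability within $\eta$ of some $\sqrt\rho\,e^{i\gamma}$.

The conditional density is proportional to $e^{-\beta h}$, where $h\ge0$ collects the terms of $H$ involving $B$, and $\int e^{-\beta h}\le C$. For small $\eta$ we have $h\le\mathcal E_\rho(u)+\varepsilon/2$ on a ball of fixed radius about $e^{i\gamma}u$ contained in $\mathcal O$. ∎

By compactness, (i) holds uniformly in a bulk region. In particular $\mathbb P(|r_x-\sigma_x|\ge\eta)\le e^{-c_\eta\beta}$ there. A union bound also shows that, when $\tau<\infty$, for every fixed $L$ and with high probability,

$$\mathcal E_{\rho_x}^{B_L(x)}(\psi)\le\tau+1\quad\text{for all }x\in RA.\tag{3}$$

It is important that this bound does not depend on $L$.

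*Proof of Theorem 1.* It suffices to consider $x/R\to z$. Lemma 1 shows that $\inf_{\overline{\mathcal V}}\mathcal E^{B_L}_\rho\to\Delta(\rho)$ as $L\to\infty$, so Lemma 4(i) gives the upper bound. Lemma 4(ii), with a nearly optimal $u\in\mathcal V$, gives the lower bound. ∎

*Proof of Theorem 2.* Theorem 1 and Markov's inequality give (a) and the upper bound in (b).

For the lower bounds, take $z\in A$ and $u,\mathcal O$ as in Lemma 4(ii), with $\mathcal E_{\rho(z)}(u)+\varepsilon<\tau$. Place a number of order $R^2$ of separated copies of $B$ near $Rz$, and condition on the field outside all of them. The copies are then independent. By Markov's inequality, with high probability at least half satisfy the bound of Lemma 4(ii). By Chebyshev's inequality the pattern $\mathcal O$ then occurs at least

$$cR^2e^{-\beta(\mathcal E_{\rho(z)}(u)+\varepsilon)}\to\infty$$

times. Choosing $\rho(z)$ near $\rho_A$ and $u$ nearly optimal proves (b).

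Next choose $u$ from Lemma 2(ii). Let $B$ contain everything within distance $d$ of its two vortices, and let $\mathcal O$ be the set of fields with the same charges. Then $d_A\ge d$ with high probability whenever $4\pi\rho(z)\ln d+C<\tau$. This proves the lower bound in (c), which is trivial for bounded $\tau$ after enlarging $C$. It also proves the last statement.

For the upper bound in (c), put $M=\tau+2$ and let $d$ be the diameter in Lemma 2(i) for $\rho_A$. Each vortex carries energy at least $c$, so by (3) each square $B_L(x)$ holds at most $n=CM$ vortices. Link vortices at distance at most $d$. For large $L$, a linked group with a member at $x\in RA$ lies in $B_{nd}(x)$.

Apply Lemma 1 with $j_0>(n+2)d$ and $\eta\le1$, followed by Lemma 2(i). Any disc containing a member of the group lies in $B_{j_0}(x)$ and contains only members of that group. The group thus splits into neutral sets of diameter at most $d$, within which the vortices can be paired. ∎

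## 4. Phase Coherence

Let $g_1(x,y)=\mathbb E\,\overline{\psi_x}\psi_y$. Write $N$ for the trace of this matrix and $N_0$ for its largest eigenvalue.

**Theorem 3.** *Let $\beta,R\to\infty$ with $\ln R/D\to s\in[0,\infty]$, so that $s=\tau/8\pi$. Define*

$$\varphi_s(z)=\sqrt{\rho(z)}\,e^{-s/2\rho(z)}\quad(|z|<1),\qquad \varphi_s(z)=0\quad(|z|>1).$$

*If $x/R\to z$ and $y/R\to z'\ne z$, with neither point on the unit circle, then $g_1(x,y)\to\varphi_s(z)\varphi_s(z')$. Moreover*

$$\frac{N_0}N\to2\int_0^1\rho\,e^{-s/\rho}\,d\rho=2E_3(s),\tag{4}$$

*where $E_3$ is the exponential integral, and the second largest eigenvalue is $o(N)$.*

The form of $\varphi_s$ is the one suggested by the leading logarithm of spin-wave theory [10]. The theorem shows that it is exact for the interacting field, even when a positive power of $R$ vortices is present.

*Proof.* If either point is outside the disc, Lemma 3 gives $g_1\to0$. Otherwise put $\Sigma=1/\rho(z)+1/\rho(z')$, and let $\langle\cdot\rangle_r$ be the XY average given the moduli. By Lemma 3 it suffices to prove that

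$$\langle\cos(\theta_x-\theta_y)\rangle_r\to e^{-s\Sigma/2}\quad\text{in probability}.\tag{5}$$

Indeed, the rescaled kernel $g_1$ is then bounded and converges almost everywhere, hence in Hilbert-Schmidt norm, to a kernel of rank at most one. Since $N/R^2\to\pi/2$ by Lemma 3, and $\int\varphi_s^2=\pi E_3(s)$, the statements about eigenvalues follow.

*Upper bound.* For any real function $v$, the McBryan-Spencer inequality [17] reads

$$|\langle e^{i(\theta_x-\theta_y)}\rangle_r|\le\exp\Big[-(v_x-v_y)+\sum_eK_e(\cosh\nabla_ev-1)\Big].$$

For $s<\infty$ take $R'=cR$ with $c$ small, and

$$v_w=\frac1{4\pi\beta}\left[\frac1{\rho_x}\ln_+\frac{R'}{1+|w-x|}-\frac1{\rho_y}\ln_+\frac{R'}{1+|w-y|}\right].$$

Then $v_x-v_y\to s\Sigma$ and $\nabla v=O(1/\beta)$. By Lemma 3 we may replace $K_e$ by $2\beta\rho_e$, where $\rho_e$ is the value at an end of $e$, with an error that vanishes in mean. The sum therefore tends to $s\Sigma/2$, as required. For $s=\infty$ take $R'=e^{4\pi\beta t}$, and let $t\to\infty$ afterwards.

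For the lower bound assume $s<\infty$. Constants may now depend on $s,z,z'$. Let $A$ be a centred open disc in the bulk containing $z$ and $z'$.

*Step 1: reduction to independent noise.* We use the Nishimori method, as applied to phase synchronization and to XY models in higher dimensions in Ref. [18]. Given $r$, take independent uniform angles $\theta^*_x$, and independent edge variables $\zeta_e\in(-\pi,\pi)$ with densities proportional to $e^{K_e\cos\zeta_e}$. Put $\omega=\nabla\theta^*+\zeta$ modulo $2\pi$.

By Bayes' formula, $\theta^*$ given $\omega$ has the XY weight $\exp\sum_eK_e\cos(\nabla_e\theta-\omega_e)$. The inequality of Messager, Miracle-Solé and Pfister [19] states that $|\langle e^{i(\theta_x-\theta_y)}\rangle|$ for this weight, with any $\omega$, is at most its value at $\omega=0$. Hence every function $F(\omega)$ of modulus one satisfies

$$\langle\cos(\theta_x-\theta_y)\rangle_r\ge\left|\mathbb E\big[e^{i(\theta^*_x-\theta^*_y)}F(\omega)\,\big|\,r\big]\right|.\tag{6}$$

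Let $\gamma$ be the unit flow along a lattice path from $y$ to $x$ close to the segment. Let $f$ be the unit flow from $y$ to $x$ given by the increments of $\Theta/2\pi$ along dual edges. Both can be supported in $RA'$, for a slightly smaller disc $A'$. The flow $f$ is bounded, and

$$\sum_ef_e^2/\rho_e=\frac{\ln R}{2\pi}\,(\Sigma+o(1)).\tag{7}$$

Since $\gamma-f$ has no divergence, there is a function $u$ on plaquettes, supported in $RA'$, with $(\zeta,\gamma-f)=(\operatorname{curl}\zeta,u)$ for all $\zeta$. Here $(\cdot,\cdot)$ is the ordinary scalar product.

Write $\operatorname{curl}\zeta=w+2\pi\nu$, with $w\in(-\pi,\pi]$ and $\nu$ an integer. The field $w$ is a function of $\omega$, but $\nu$ is not. For an integer estimate $\hat\nu$ depending on $w$, take $F=\exp[-i(\omega,\gamma)+i(w+2\pi\hat\nu,u)]$. Then

$$e^{i(\theta_x^*-\theta_y^*)}F=\exp\big[-i(\zeta,f)+2\pi i(\hat\nu-\nu,u)\big].\tag{8}$$

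The first term is the spin wave. We construct $\hat\nu$ so that the second is asymptotically deterministic. The idea of decoding up to small neutral clusters is borrowed from topological error correction [20].

*Step 2: a typical event.* Call an edge *weak* if $K_e<\beta\rho_A$, and *bad* if it is weak or $|\zeta_e|\ge\pi/4$. A weak edge has an end with $r^2<\rho_A/2$, which costs a fixed energy. By (3), with high probability every square of any fixed radius centred in $RA$ has at most $m_1$ weak edges, with $m_1$ independent of the radius.

On the other edges, $\zeta_e$ is symmetric with density at most $C\sqrt{K_e}\,e^{-2K_e\zeta^2/\pi^2}$. Thus $\mathbb E[e^{t\zeta_e}|r]\le e^{Ct^2/\beta}$. Given $r$, these edges are bad independently, each with probability at most $2e^{-c_1\beta}$. A union bound shows that with high probability each such square has at most $m_2=\lceil(\tau+1)/c_1\rceil$ of them.

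Now $|\nu_p|\le2$, and $\nu_p\ne0$ requires a bad edge on the plaquette $p$. Put $m_*=4(m_1+m_2)$. For every fixed $\ell$, with high probability:

**(T1)** $\sum|\nu_p|\le m_*$ over each square of radius $\ell$ within a fixed distance of $RA$.

Next fix a small $\varepsilon$ and put $J=8m_*^2$. Choose radii $\ell_1<\dots<\ell_{J+1}=\ell_*$ with $\ell_{j+1}\ge2\ell_j$. Choose functions $t_j$ equal to one on $B_{\ell_j}$ and zero outside $B_{\ell_{j+1}}$, with $\sum(\nabla t_j)^2\le\varepsilon$. Logarithmic interpolation achieves this when the ratios of the radii are large. Let $t_{j,p}$ be the translate of $t_j$ to the plaquette $p$. With high probability:

**(T2)** $|(w+2\pi\nu,t_{j,p})|\le1$ for all $j\le J$ and $p\in RA$.

To see this, sum by parts, so that the quantity becomes $\sum_e\pm\zeta_e\nabla t_{j,p}$. Weak edges contribute at most $\pi m_1\sqrt\varepsilon\le1/2$. The others exceed $1/2$ with probability at most $2e^{-c\beta/\varepsilon}$, which is $o(R^{-2})$ for small $\varepsilon$.

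Let $\mathcal T$ be the event that (T1) holds with $\ell=18m_*^2\ell_*$ and that (T2) holds.

*Step 3: the estimate.* Distances are now in the sup norm, and integer fields are restricted to the plaquettes within $\ell_*$ of $RA$. Call an integer field *admissible* if it passes the tests (T2) in place of $\nu$. Order fields by their weight $\sum_p|\nu_p|$, breaking ties lexicographically. Let $\hat\nu$ be the least admissible field, or zero if there is none.

Work on $\mathcal T$. Form clusters by linking points of $\operatorname{supp}\nu\cup\operatorname{supp}\hat\nu$ at distance at most $2\ell_*$. No test meets two clusters, so replacing $\hat\nu$ by $\nu$ on one cluster preserves admissibility. On each cluster the weight of $\hat\nu$ is therefore at most that of $\nu$.

*Clusters are small.* A cluster of $n$ points is visited by a walk of at most $2n$ links. Cutting the walk into pieces of $8m_*$ links covers the cluster by at most $1+n/4m_*$ squares of radius $\ell$. By (T1), the weight of $\nu$ on it is at most $m_*+n/4$. Hence $n\le2(m_*+n/4)$, that is, $n\le4m_*$. The diameter is at most $\ell'=8m_*\ell_*$.

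*Clusters in $RA$ are neutral.* A cluster has fewer than $J$ pairwise distances, so some interval $(\ell_j,\ell_{j+1}]$ contains none of them. Being within distance $\ell_j$ is then an equivalence relation on the cluster. For $p$ in the cluster, $(\hat\nu-\nu,t_{j,p})$ is the sum of $\hat\nu-\nu$ over the class of $p$. This is an integer, and by the two tests its size is at most $1/\pi$. It therefore vanishes.

*The error is local.* Form groups by linking points of $\operatorname{supp}\nu$ at distance at most $2\ell'+2\ell_*$. By (T1), each group $\Gamma$ has weight at most $m_*$ and lies in a square of radius $\ell$. The $\ell'$-neighbourhoods of the groups contain all the clusters, and no test meets two of these neighbourhoods. On each neighbourhood, $\hat\nu$ is thus the least field supported there that passes the tests meeting it. It is determined by $\zeta$ within a fixed distance of $\Gamma$.

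*Step 4: conclusion.* Suppose the neighbourhood of $\Gamma$ meets $\operatorname{supp}u$. For large $R$ it lies in $RA$, so $\hat\nu-\nu$ has zero sum on it. Joining opposite charges by a fixed rule writes this difference as $\operatorname{curl}n^\Gamma$, with $n^\Gamma$ a bounded integer edge field supported near $\Gamma$. Since $\gamma$ is an integer flow,

$$(\operatorname{curl}n^\Gamma,u)=(n^\Gamma,\gamma-f)\equiv-(n^\Gamma,f)\pmod1 .$$

Put $Y_p=(n^\Gamma,f)$ if $p$ is the lexicographically first point of such a group, and $Y_p=0$ otherwise. Off $\mathcal T$ use the same local recipe. Set $Y_p=0$ if the group has weight above $m_*$, if no local solution of weight at most $m_*$ exists, or if the difference is not neutral.

Each $Y_p$ then depends only on $\zeta$ within a fixed distance of $p$, and

$$Y_p^2\le C\,\mathbf 1_{\{\nu_p\ne0\}}\sum_{e\text{ near }p}f_e^2.$$

The $\zeta_e$ are independent given $r$, and an edge in the bulk is bad with probability at most $e^{-c\beta}$. Hence $Y=\sum_pY_p$ satisfies

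$$\mathbb E\operatorname{Var}(Y|r)\le Ce^{-c\beta}\sum_ef_e^2\to0,$$

because $\sum f_e^2=O(\ln R)=O(\beta)$. On $\mathcal T$ the right side of (8) equals $e^{-i(\zeta,f)-2\pi iY}$. So (6) gives

$$\langle\cos(\theta_x-\theta_y)\rangle_r\ge\prod_e\mathbb E[\cos(f_e\zeta_e)|r]-2\pi\sqrt{\operatorname{Var}(Y|r)}-2\,\mathbb P(\mathcal T^c|r).$$

The last two terms vanish in probability.

Finally, $K_e\,\mathbb E[\zeta_e^2|r]\to1$ as $K_e\to\infty$, and the moduli are close to $\sigma$ except with probability exponentially small in $\beta$. Thus $\beta\,\mathbb E[\zeta_e^2|r]-1/2\rho_e\to0$ in mean square, uniformly in the bulk. Put $X_e=f_e^2\,\mathbb E[\zeta_e^2|r]$. By (7), $\sum X_e\to s\Sigma$ and $\sum X_e^2\to0$ in probability. With high probability the product is therefore at least $\prod_e(1-X_e/2)$, which tends to $e^{-s\Sigma/2}$. This proves (5). ∎

The two phenomena can now be compared. Pairs reach the centre at $s=\delta(\kappa)/8\pi$, where (4) is positive and analytic. Since $2E_3(s)\ge1-2s$, the limiting condensate fraction there is at least

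$$1-\frac{\delta(\kappa)}{4\pi}\simeq1-\frac1{2\ln(\xi/a)}\qquad(\xi\gg a).$$

The link with vortices lies in their separation. By Theorems 2(c) and 3, the local condensate fraction $e^{-s/\rho}$ at the lowest density $\rho_A$ of a region equals $d_A^{-1/2}$, up to a factor bounded by a power of $2+\tau$. In particular, as $\beta,R\to\infty$, we have $N_0/N\to0$ if and only if $d_A\to\infty$ in probability.

## 5. Conclusions

We have established three low-temperature regimes of the trapped classical field. In order of increasing temperature they are:

1. Below the temperature $T_v$ of Eq. (1), a true condensate with a vortex-free core, surrounded by bound pairs.
2. Above $T_v$, for as long as $D$ remains of order $\ln R$, a true condensate with pairs of bounded size throughout the bulk.
3. For $1\ll D\ll\ln R$, a gas whose condensate fraction vanishes and whose largest pairs grow without bound.

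The condensate fraction in all three is $2E_3(\ln R/D)$. The results confirm the sharp onset, and the advance of pairs from the edge, described by Hutchinson and Blakie [5]. They also show that the onset is not the point at which the condensate is lost.

The proofs concern the grand-canonical classical field with a grid cutoff, and corrections to the limits may decay only logarithmically in $R$. They do not cover the projected equation, the quantum gas, or the unbinding transition at fixed phase-space density.
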